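\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{The intrinsic aggregation model on $SO(3)$ across the cut locus:\\ global well-posedness and sharp non-uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
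\maketitle

\begin{abstract}
We study the aggregation equation on $SO(3)$ with an intrinsic potential $K=g(d^2)$, where $g'$ is locally Lipschitz, with no restriction on the support of the initial datum. Global measure-valued solutions always exist, and they are unique for all initial measures if and only if $g'(\pi^2)\le 0$. When $g'(\pi^2)>0$, we prove global well-posedness and the mean-field limit for all bounded initial densities, and more generally for densities in an Osgood class. This is optimal in the scale of Lebesgue spaces: for every such potential we construct an initial density that lies in $L^p$ for all $p<\infty$ and gives rise to two different solutions, both of which remain in all these spaces.
\end{abstract}

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eqn:model}
\partial_t\rho+\nabla\cdot(\rho v)=0,\qquad v=-\nabla K*\rho,\qquad K*\rho_t(R)=\int_{SO(3)}K(R,Q)\dd\rho_t(Q),
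\end{equation}
for a curve of probability measures on the rotation group. The interactions are intrinsic, which means that $K(R,Q)=g(d(R,Q)^2)$ with $d$ the geodesic distance. Two rotations at the maximal distance $\pi$ lie in each other's cut locus. They are joined by two minimizing geodesics, and the force between them jumps there unless $g'(\pi^2)=0$.

The existing theory keeps solutions away from this discontinuity. Fetecau, Ha and Park \cite{FHP} proved that \eqref{eqn:model} is locally well-posed for measures supported in a geodesic disk of radius less than $\pi/2$, and globally well-posed for such data if $g'\ge0$, because the disk is then invariant. The sphere is treated in \cite{FPP}. Fetecau and Patacchini \cite{FPat} and Fetecau and Park \cite{FPark} extended these results to general manifolds; on $SO(3)$ the admissible radius in \cite{FPark} is again $\pi/2$. On compact manifolds, S\'anchez Garc\'ia \cite{SG} used minimizing movements to obtain existence for a time proportional to the initial distance from the cut locus. When the force jumps, none of these results covers a density that is positive everywhere.

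More is known about discontinuous forces in Euclidean space. Semiconvex potentials generate gradient flows of measures \cite{AGS,CDFLS}, and Carrillo, Lisini and Mainini \cite{CLM} describe the velocity of such a flow through a selection in the subdifferential of the potential. For $BV$ kernels, Colombo, Crippa and Spinolo \cite{CCS} prove local existence and uniqueness of bounded solutions. Weak-strong estimates for kernels with jumps are used for mean-field limits in \cite{CCHS}, and linear transport by one-sided Lipschitz fields is studied in \cite{BJM,LS}. Our positive results adapt ideas from these works, together with the Osgood argument of Yudovich \cite{Yud}.

Our first goal is a global theory on all of $SO(3)$, under the same hypothesis on $g$ as in \cite{FHP}. Every probability measure gives rise to a global solution (Proposition \ref{prop:exist}). If $g'(\pi^2)\le0$, the solution is always unique and depends on the datum in a Lipschitz way (Theorem \ref{thm:rep}). If $g'(\pi^2)>0$, as for the quadratic potential, the solution is unique and stable among all measure-valued solutions whenever the initial density is bounded or satisfies an Osgood condition (Theorem \ref{thm:att}).

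Our second goal, which takes most of the work, is to decide whether boundedness can be replaced by $L^p$ integrability. Two atoms at distance $\pi$ easily give non-uniqueness when $g'(\pi^2)>0$. An $L^p$ density with large $p$ is much better behaved: its norm is controlled for all time and its velocity field is H\"older continuous. Nevertheless, Theorem \ref{thm:nonunique} shows that for \emph{every} potential with $g'(\pi^2)>0$, uniqueness fails for some datum in $\bigcap_{p<\infty}L^p$. The datum can be supported in a disk of any radius larger than $\pi/2$. Thus the question whether all data in a given class have a unique global solution is answered as follows:
\begin{center}
\begin{tabular}{c|ccc}
 & all measures & $L^p$, $1\le p<\infty$ & $L^\infty$\\ \hline
$g'(\pi^2)\le0$ & yes & yes & yes\\
$g'(\pi^2)>0$ & no & no & yes
\end{tabular}
\end{center}
The two solutions arise by symmetry breaking, as in Vishik's theorem for the forced Euler equations \cite{Vishik}. Here there is no external force, and the mechanism is a cascade in which an asymmetry passes through infinitely many scales in finite time, in the spirit of Lorenz \cite{Lorenz}.

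Section \ref{sect:prelim} fixes the assumptions and notation. In Section \ref{sect:SO3} we isolate the jump of the force and define solutions. Section \ref{sect:wp} contains the well-posedness results and Section \ref{sect:non} the counterexample. Two technical lemmas are proved in the Appendix.

\section{Preliminaries}\label{sect:prelim}

\paragraph{Assumptions on the interaction potential.} The following hypothesis from \cite{FHP} is in force throughout:
\begin{enumerate}[label=\textbf{(H)}]
\item\label{hyp} $K(R,Q)=g(d(R,Q)^2)$, where $g\colon[0,\infty)\to\R$ is differentiable and $g'$ is locally Lipschitz.
\end{enumerate}
Here $d(R,Q)\in[0,\pi]$ is the angle of the rotation $R^TQ$. We set
\[
\kappa:=\pi g'(\pi^2).
\]
The letters $C$ and $c$ denote positive constants that depend only on $g$ and may change from line to line.

\paragraph{Measures and densities.} We write $\Prob(SO(3))$ for the Borel probability measures, $W_1$ and $W_2$ for the Wasserstein distances induced by $d$, $\Psi\#\rho$ for a push-forward, and $|\rho|$ for total mass. Densities are taken with respect to the normalized volume $\vol$. For an absolutely continuous measure $\rho$, let
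\[
\omega_\rho(\delta):=\sup\{\rho(E):\vol(E)\le\delta\}.
\]
This is the primitive of the decreasing rearrangement of the density. Hence it is continuous, concave and nondecreasing, and $\omega_\rho(0)=0$. We call $\rho$ an \emph{Osgood density} if
\begin{equation}\label{eqn:osgood}
\int_0^1\frac{\mathrm{d}\delta}{\omega_\rho(\delta)}=\infty.
\end{equation}
Bounded densities have this property. So do those for which $e^{b\rho}$ is integrable for some $b>0$, since Jensen's inequality then gives $\omega_\rho(\delta)=O(\delta\log(1/\delta))$ as $\delta\to0$.

\paragraph{The superposition principle.} We use \cite[Theorem 8.2.1]{AGS} in the following form. Suppose that a narrowly continuous curve $(\rho_t)_{t\in[0,T]}$ of probability measures on $\R^4$ solves the continuity equation with a bounded Borel field $V$. Then there is a probability measure on $C([0,T];\R^4)$, concentrated on absolutely continuous solutions of $\dot\gamma=V(t,\gamma)$, under which $\gamma(t)$ has law $\rho_t$ for every $t$. If all the $\rho_t$ are carried by the unit sphere $S^3$, then almost every such curve lies in $S^3$.

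\section{The rotation group and its cut locus}\label{sect:SO3}

\paragraph{Quaternion representation.} Unit quaternions give a double cover $S^3\to SO(3)$ that identifies $x$ with $-x$. The metric of $SO(3)$ pulls back to four times the round metric. If $x,y\in S^3$ represent $R,Q$, then
\[
d(R,Q)=2\arccos|x\cdot y|,\qquad 2\min_\pm|x\pm y|\le d(R,Q)\le\pi\min_\pm|x\pm y|,
\]
where $\cdot$ and $|\cdot|$ are Euclidean. The cut locus corresponds to $x\cdot y=0$.

We identify each measure on $SO(3)$ with its even lift to $S^3$ of the same mass. For $q=1,2$, every coupling $(x,\tilde x)$ of the lifts of $\rho,\sigma\in\Prob(SO(3))$ satisfies $W_q(\rho,\sigma)\le\pi(\E|x-\tilde x|^q)^{1/q}$. Conversely, lifting an optimal plan to pairs of nearest representatives, with a common random sign, gives a coupling with $(\E|x-\tilde x|^q)^{1/q}\le\frac12W_q(\rho,\sigma)$.

\paragraph{The interaction force.} Put $s=x\cdot y$. The round gradient of $s$ with respect to $x$ is $y-sx$. For $s\ne0$, the force $-\nabla_RK(R,Q)$ therefore lifts to $\psi(s)(y-sx)$, where $\psi$ is odd and
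\[
\psi(s)=2g'(4\arccos^2s)\,\frac{\arccos s}{\sqrt{1-s^2}},\qquad 0<s<1.
\]
The function $\arccos^2$ is smooth on $[0,1]$, and the last fraction is $-\frac12(\arccos^2)'$. By \ref{hyp}, $\psi$ is Lipschitz on $(0,1)$, and $\psi(0^+)=\kappa$. Hence $\psi=\kappa\sgn+\varphi$ with $\varphi$ odd and Lipschitz on $[-1,1]$. With $\sgn0=0$, the force is
\begin{equation}\label{eqn:G}
G(x,y):=(\kappa\sgn s+\varphi(s))(y-sx)=\kappa\,\sgn(s)\,y+H(x,y),
\end{equation}
where $H(x,y)=\varphi(s)y-(\kappa|s|+s\varphi(s))x$ is Lipschitz on $S^3\times S^3$.

For a finite nonnegative measure $P$ on $S^3$, define
\[
V[P](x):=\int G(x,y)\dd P(y),\qquad S_P(x,\delta):=P(\{y:|x\cdot y|\le\delta\}),\qquad L_P(x):=\sup_{\delta>0}\frac{S_P(x,\delta)}{\delta}.
\]
Taking $\delta=1$ shows that $L_P(x)\ge|P|$. The quantity $L_P(x)$ acts as a Lipschitz constant at the point $x$.

\begin{lem}\label{lem:force}
Let $F\colon S^3\to S^3$ be Borel, with $|F(y)-y|\le\Delta$ on $\supp P$. Let $x,z\in S^3$ and $\delta=|z-x|+\Delta$. Then
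\[
\big|V[F\#P](z)-V[P](x)\big|\le C|P|\delta+CS_P(x,\delta).
\]
In particular, if $L_P(x)$ is finite, the left-hand side is at most $CL_P(x)\delta$.
\end{lem}
\begin{proof}
On $\supp P$ we have $|z\cdot F(y)-x\cdot y|\le\delta$, so the two products have the same sign when $|x\cdot y|>\delta$. The claim follows from \eqref{eqn:G}.
\end{proof}

\paragraph{Notion of a solution.} Following Filippov \cite{Fil} and \cite{CLM}, we let two rotations at distance $\pi$ interact through a convex combination of the forces along the two minimizing geodesics. Both rotations use the same combination.

\begin{defn}[Weak solution]\label{defn:sol}
A narrowly continuous curve $(\rho_t)$ of even nonnegative measures on $S^3$, of mass at most $1$, is a \emph{weak solution} of \eqref{eqn:model} if $\partial_t\rho+\nabla\cdot(\rho V)=0$ in distributions, where
\begin{equation}\label{eqn:V}
V(t,x)=\int\big(\kappa\theta_t(x,y)+\varphi(x\cdot y)\big)\big(y-(x\cdot y)x\big)\dd\rho_t(y)
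\end{equation}
for some Borel function $\theta$ satisfying
\begin{gather}
|\theta_t(x,y)|\le1,\qquad \theta_t(x,y)=\theta_t(y,x)=-\theta_t(-x,y),\label{eqn:theta1}\\
\theta_t(x,y)=\sgn(x\cdot y)\quad\text{whenever }x\cdot y\ne0.\label{eqn:theta2}
\end{gather}
\end{defn}

Since $\theta s=|s|$, the integrand in \eqref{eqn:V} equals $\kappa\theta y+H(x,y)$. In particular $|V|\le C$. If the measures $\rho_t$ are absolutely continuous, or if their supports in $SO(3)$ have diameter less than $\pi$, then $\theta$ plays no role and the definition is the usual distributional form of \eqref{eqn:model}. The solutions of \cite{FHP} are therefore weak solutions in this sense.

Orthogonal maps of $\R^4$ take weak solutions to weak solutions. Masses below $1$ are allowed only for convenience: if $\rho_t$ is a solution of mass $m>0$, then $m^{-1}\rho_{t/m}$ is a solution of mass $1$.

\begin{rem}[Two particles]\label{rem:two}
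For two rotations of mass $1/2$ each, $s=x\cdot y$ obeys $\dot s=(\kappa\theta+\varphi(s))(1-s^2)$. If $\kappa<0$ and $s(0)$ is small, the pair reaches the cut locus in finite time and stays there. If $\kappa>0$ and $s(0)=0$, the pair can approach along either geodesic, so uniqueness fails.
\end{rem}

\section{Global well-posedness on $SO(3)$}\label{sect:wp}

\subsection{Existence and a priori estimates}

\begin{prop}[Global existence]\label{prop:exist}
For every $\rho_0\in\Prob(SO(3))$ there is a weak solution on $[0,\infty)$ starting from $\rho_0$.
\end{prop}
\begin{proof}
In \eqref{eqn:V}, replace $\theta$ by $\theta^k=\max\{-1,\min\{1,k\,x\cdot y\}\}$. The kernel is then Lipschitz and tangent to $S^3$, so the classical fixed-point argument \cite{Dob,CCR} gives a unique global solution on $S^3$. It is even by uniqueness. By Lemma \ref{lem:compact}, a subsequence converges to a weak solution as $k\to\infty$.
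\end{proof}

\begin{lem}\label{lem:onesided}
Let $\rho$ be a weak solution, and let $\gamma,\tilde\gamma$ be integral curves in $S^3$ of its velocity \eqref{eqn:V}.
\begin{enumerate}[label=(\roman*)]
\item If $\kappa\le0$, then $|\gamma(t)-\tilde\gamma(t)|\le e^{Ct}|\gamma(0)-\tilde\gamma(0)|$.
\item If $\kappa\ge0$, then $|\gamma(0)-\tilde\gamma(0)|\le e^{Ct}|\gamma(t)-\tilde\gamma(t)|$.
\item If $\kappa\ge0$ and $\rho_0$ is absolutely continuous, then so is $\rho_t$, and
\[
\omega_{\rho_t}\le e^{Ct}\omega_{\rho_0},\qquad \|\rho_t\|_{L^p}\le e^{Ct}\|\rho_0\|_{L^p}\quad(1\le p\le\infty).
\]
\end{enumerate}
\end{lem}
\begin{proof}
For $x,\tilde x\in S^3$,
\[
(V(t,x)-V(t,\tilde x))\cdot(x-\tilde x)=\kappa\int\big(\theta_t(x,y)-\theta_t(\tilde x,y)\big)(x\cdot y-\tilde x\cdot y)\dd\rho_t(y)+O(|x-\tilde x|^2).
\]
The integrand is nonnegative by \eqref{eqn:theta1} and \eqref{eqn:theta2}. Gronwall's lemma gives (i) and (ii).

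By (ii), the map $Y\colon\gamma(t)\mapsto\gamma(0)$ is well defined and $e^{Ct}$-Lipschitz on the set of endpoints of integral curves. Extend it to the closure $\Sigma$ of that set. For compact $E$, the superposition principle gives $\rho_t(E)\le\rho_0(Y(E\cap\Sigma))$, while $\vol(Y(E\cap\Sigma))\le e^{3Ct}\vol(E)$. By inner regularity, $\rho_t$ is absolutely continuous and
\[
\omega_{\rho_t}(\delta)\le\omega_{\rho_0}(e^{3Ct}\delta)\le e^{3Ct}\omega_{\rho_0}(\delta).
\]
Thus $\rho_t$ is weakly majorized by $e^{3Ct}\rho_0$, and the $L^p$ bounds follow from the Hardy--Littlewood--P\'olya inequality.
\end{proof}

Now let $\rho,\sigma$ be weak solutions of mass $1$ on $[0,T]$. By the superposition principle and the gluing of measures, any coupling of $\rho_0$ and $\sigma_0$ extends to a random pair $(\gamma,\tilde\gamma)$ of integral curves of the two velocity fields, with $\gamma(t)$ of law $\rho_t$ and $\tilde\gamma(t)$ of law $\sigma_t$. The functions $q_j(t)=\E|\gamma(t)-\tilde\gamma(t)|^j$, $j=1,2$, are Lipschitz.

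\begin{lem}\label{lem:two}
The following inequalities hold for almost every $t$.
\begin{enumerate}[label=(\roman*)]
\item If $\kappa\le0$, then $\dot q_2\le Cq_2$.
\item Suppose that $S_{\rho_t}(x,\delta)\le\omega_t(\delta)$ for all $x\in\supp\rho_t$ and $\delta\ge0$, with $\omega_t$ concave and nondecreasing. Then $\dot q_1\le C\omega_t(q_1)$, for either sign of $\kappa$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $(x,\tilde x)=(\gamma(t),\tilde\gamma(t))$, and let $(y,\tilde y)$ be an independent copy. Put $s=x\cdot y$ and $\tilde s=\tilde x\cdot\tilde y$. Let $\theta$ and $\tilde\theta$ be the selections of the two solutions, evaluated at $(x,y)$ and $(\tilde x,\tilde y)$. The time derivative of $x-\tilde x$ is the average over $(y,\tilde y)$ of
\[
\kappa(\theta y-\tilde\theta\tilde y)+H(x,y)-H(\tilde x,\tilde y).
\]

(i) With $b=(x-\tilde x)\cdot(y-\tilde y)$, we have
\[
(x-\tilde x)\cdot y+(y-\tilde y)\cdot x=s-\tilde s+b,\qquad (x-\tilde x)\cdot\tilde y+(y-\tilde y)\cdot\tilde x=s-\tilde s-b.
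\]
Since the selections are symmetric, exchanging the two copies gives
\[
\dot q_2=\kappa\,\E\big[(\theta-\tilde\theta)(s-\tilde s)+(\theta+\tilde\theta)b\big]+O(q_2).
\]
Here $(\theta-\tilde\theta)(s-\tilde s)\ge0$ and $\E|b|\le q_2$, which proves (i).

(ii) We have $\dot q_1\le Cq_1+C\,\mathbb{P}(\theta\ne\tilde\theta)$. If $\theta\ne\tilde\theta$, then $|s|\le|s-\tilde s|\le2\max\{|x-\tilde x|,|y-\tilde y|\}$. By symmetry, independence and Jensen's inequality,
\[
\mathbb{P}(\theta\ne\tilde\theta)\le2\,\E\,S_{\rho_t}(x,2|x-\tilde x|)\le2\omega_t(2q_1)\le4\omega_t(q_1).
\]
Finally, $q_1\le2\omega_t(q_1)$ by concavity, because $q_1\le2$ and $\omega_t(2)\ge1$.
\end{proof}

\subsection{Uniqueness and stability}

\begin{thm}[Well-posedness for all measures]\label{thm:rep}
Let $K$ satisfy \ref{hyp} with $g'(\pi^2)\le0$. Every $\rho_0\in\Prob(SO(3))$ gives rise to a unique global weak solution, and $\rho_t$ is the push-forward of $\rho_0$ by a Lipschitz map. Any two solutions of mass $1$ satisfy
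\[
W_2(\rho_t,\sigma_t)\le\tfrac\pi2e^{Ct}\,W_2(\rho_0,\sigma_0),\qquad t\ge0.
\]
\end{thm}
\begin{proof}
Existence is Proposition \ref{prop:exist}. The estimate, and hence uniqueness, follows from Lemma \ref{lem:two}(i) with an initial coupling such that $q_2(0)^{1/2}\le\frac12W_2(\rho_0,\sigma_0)$. By Lemma \ref{lem:onesided}(i), the map $\gamma(0)\mapsto\gamma(t)$ is well defined and Lipschitz. It pushes $\rho_0$ to $\rho_t$ by the superposition principle.
\end{proof}

\begin{thm}[Well-posedness for bounded and Osgood densities]\label{thm:att}
Let $K$ satisfy \ref{hyp} with $g'(\pi^2)>0$, and let $\rho_0\in\Prob(SO(3))$ be an Osgood density. There is exactly one global weak solution $\rho$ starting from $\rho_0$. Its velocity generates a unique flow $\Psi_t$ on $SO(3)$, and $\rho_t=\Psi_t\#\rho_0$. For every weak solution $\sigma$ of mass $1$,
\begin{equation}\label{eqn:stab}
W_1(\rho_t,\sigma_t)\le\pi z(t),\qquad\text{where}\quad\dot z=Ce^{Ct}\omega_{\rho_0}(z),\quad z(0)=W_1(\rho_0,\sigma_0).
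\end{equation}
If $\rho_0$ is bounded, then the velocity is Lipschitz in space, locally uniformly in time, and
\[
W_1(\rho_t,\sigma_t)\le\pi\exp\big(Ce^{Ct}\|\rho_0\|_{L^\infty}\big)\,W_1(\rho_0,\sigma_0).
\]
\end{thm}
\begin{proof}
Let $\rho$ be given by Proposition \ref{prop:exist}. Under $\vol$, the variable $x\cdot y$ has density $\frac2\pi\sqrt{1-s^2}$, so the set $\{y:|x\cdot y|\le\delta\}$ has volume at most $2\delta$. Lemma \ref{lem:onesided}(iii) then gives
\[
S_{\rho_t}(x,\delta)\le2e^{Ct}\omega_{\rho_0}(\delta)\qquad\text{for all }x\in S^3.
\]
By \eqref{eqn:osgood}, the equation for $z$ has a unique solution, which vanishes identically if $z(0)=0$. Lemma \ref{lem:two}(ii) now yields \eqref{eqn:stab} and uniqueness. By Lemma \ref{lem:force}, $V[\rho_t]$ has modulus of continuity $Ce^{Ct}\omega_{\rho_0}$. Its flow is thus unique by Osgood's theorem, and it transports $\rho_0$ to $\rho_t$ by the superposition principle. For bounded data, use $\omega_{\rho_0}(\delta)\le\|\rho_0\|_{L^\infty}\delta$.
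\end{proof}

\begin{rem}
Suppose that $\supp\rho_0$ has diameter less than $\pi$ in $SO(3)$. Since speeds are bounded, there are $T,\delta_0>0$ such that $|x\cdot y|\ge\delta_0$ for $x,y\in\supp\rho_t$ and $t\le T$. Lemma \ref{lem:two}(ii) with $\omega_t(\delta)=\delta/\delta_0$ gives uniqueness and stability on $[0,T]$, for either sign of $\kappa$. This recovers the local well-posedness proved in \cite{FHP}.
\end{rem}

\subsection{Particle solutions and generic data}

If $\rho_0$ has finitely many atoms, the approximations in Proposition \ref{prop:exist} move these atoms along uniformly Lipschitz curves. Their limit is therefore a global particle solution. The next result applies in particular to such solutions, whether or not they are unique.

\begin{cor}[Mean-field limit]
Let $\rho$ be as in Theorem \ref{thm:rep} or Theorem \ref{thm:att}, and let $\sigma^k$ be weak solutions of mass $1$ with $W_1(\sigma_0^k,\rho_0)\to0$. Then $\sup_{t\le T}W_1(\sigma^k_t,\rho_t)\to0$ for every $T>0$.
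\end{cor}
\begin{proof}
This follows from the two stability estimates. Indeed, $W_1\le W_2\le(\pi W_1)^{1/2}$, and by \eqref{eqn:osgood}, $z(T)\to0$ as $z(0)\to0$.
\end{proof}

\begin{cor}[Generic uniqueness]
For every $K$ satisfying \ref{hyp}, the data with a unique global weak solution form a dense $G_\delta$ subset of $\Prob(SO(3))$.
\end{cor}
\begin{proof}
Let $f_j(\rho_0)$ be the supremum of $W_1(\rho_t,\sigma_t)$ over $t\le j$ and over all global solutions $\rho,\sigma$ starting from $\rho_0$. By Lemma \ref{lem:compact}, $f_j$ is upper semicontinuous. The set in question is $\bigcap_{j\ge1}\{f_j<1/j\}$, and it contains all bounded densities.
\end{proof}

\section{Non-uniqueness below $L^\infty$}\label{sect:non}

In this section $\kappa>0$. We build a reflection-symmetric datum out of pairs $(A_n,B_n)$. The measure $A_n$ is a very thin plate lying across the cut locus of the much heavier measure $B_n$. The attraction of $B_n$ drives the points of $A_n$ away from the plane of symmetry at a large rate $\lambda_n$. Once $A_{n+1}$ has moved entirely to one side of its plane, it pulls all of $A_n$ slightly to one side, and $B_n$ amplifies this displacement. The $n$-th step ends at a time $T_n$, and $T_n\to0$. A perturbation at an arbitrarily fine level therefore decides the outcome at all coarser levels.

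\subsection{The initial data}

Write $x=(x_0,x_1,x')\in\R\times\R\times\R^2$, and let $e_0,e_1$ be the first two basis vectors. A prime on a vector always denotes its $\R^2$ component. Let $\U_i=\{x\in S^3:|x-e_i|<1/10\}$, and let $\U$ be the union of the four caps $\pm\U_0$, $\pm\U_1$. Let $J_i$ be the map that changes the sign of $x_i$, and $J'$ the map that changes the sign of $x'$. \emph{The index in $x_i$, $e_i$, $\U_i$ and $J_i$ is read modulo $2$.} For small $h,\ell>0$, the set
\[
E_i(h,\ell):=\{x\in S^3:|x_i|\le h,\ \ell\le|x'|\le2\ell\}
\]
lies near $\pm e_{i+1}$ and has volume comparable to $h\ell^2$.

We use the parameters
\begin{gather*}
\e_n=e^{-n^3},\qquad r_n=e^{-n^2},\qquad \lambda_n=e^{n^{3/2}},\qquad a_n=n^{-4},\\
m_n=\e_{n-2},\qquad M_n=\lambda_nr_n,\qquad T_n=n^{5/2}/\lambda_n,\qquad \tau_n=n^{7/2}/\lambda_n.
\end{gather*}
For large $n$ they satisfy
\begin{equation}\label{eqn:par}
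\lambda_{n-1}T_n=o(1),\qquad \lambda_n\tau_{n+1}=o(1),\qquad \frac{\lambda_{n+2}}{\lambda_{n-1}}\le e^{5\sqrt n},\qquad e^{2n^2}\le\frac{m_n}{m_{n+1}}\le e^{3n^2}.
\end{equation}
Throughout, $o(1)$ is a quantity bounded in modulus by a function of $n$ and $g$ alone that tends to $0$ as $n\to\infty$. We fix $n_0$ so large that all the inequalities below which are valid for large $n$ hold for $n\ge n_0$. No constant depends on $n_0$ or on the integer $N$ introduced below.

Let $A_n$ be the uniform measure of mass $m_n$ on $E_n(\e_n,r_n)$, and let $B_n$ be the uniform measure of mass $M_n$ on $E_{n+1}(r_n,a_n)$. Thus $A_n$ lies near $\pm e_{n+1}$, while $B_n$ and $A_{n+1}$ lie near $\pm e_n$. Define
\begin{equation}\label{eqn:datum}
\rho_0^\infty:=\sum_{n\ge n_0}(A_n+B_n).
\end{equation}
This measure has mass less than $1$ and is invariant under $J_0$, $J_1$ and $J'$. For $p<\infty$,
\[
\|A_n\|_{L^p}\le Ce^{8n^2}e^{-n^3/p},\qquad \|B_n\|_{L^p}\le Cn^8\lambda_ne^{-n^2/p}.
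\]
Both bounds are summable, so $\rho_0^\infty\in L^p$ for every $p<\infty$.

Next we break the symmetry at a fine level. Fix $N\ge n_0$. Put $\hat A_k=A_k$ for $k\le N$, and let $\hat A_{N+1}$ be the uniform measure of mass $m_{N+1}$ on
\[
\{x\in E_{N+1}(r_{N+1},r_{N+1}):|x_{N+1}|\ge r_{N+1}/2,\ x_0x_1>0\}.
\]
The measure
\[
\rho^N_0:=\sum_{k=n_0}^{N+1}\hat A_k+\sum_{j=n_0}^{N^2}B_j
\]
is even and $J'$-invariant, has a bounded density, and tends to $\rho_0^\infty$ in total variation as $N\to\infty$. By Theorem \ref{thm:att} and a rescaling of time, it generates a unique solution $\rho_t^N=\Psi_t\#\rho_0^N$. By uniqueness, the flow $\Psi_t$ on $S^3$ commutes with $J'$ and with $x\mapsto-x$.

\subsection{A symmetric reference solution}

Fix $n$ with $n_0\le n\le N$. On the interval $[0,T_n]$ we compare $\rho^N$ with the solution $\nu_t=\Phi_t\#\nu_0$ that starts from the bounded density
\[
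\nu_0:=\sum_{k=n_0}^nA_k+\sum_{j=n_0}^{n^2}B_j.
\]
We call these summands \emph{pieces}, and we write $P_t=\Phi_t\#P$ for a piece $P$. Speeds are at most $C$, so up to time $T_n$ every trajectory issued from $\supp\rho_0^N$, under either flow, stays in the cap where it starts.

The flow $\Phi_t$ commutes with each $J\in\{J_0,J_1,J'\}$. Hence $P_t$ is $J$-invariant and $V[P_t](Jx)=JV[P_t](x)$. Lemma \ref{lem:force} with $z=Jx$ gives
\begin{equation}\label{eqn:sym}
|e_i\cdot V[P_t](x)|\le CL_{P_t}(x)|x_i|,\qquad |V[P_t](x)'|\le CL_{P_t}(x)|x'|.
\end{equation}
We also set
\[
\Omega_k:=\{x\in\pm\U_{k+1}:|x'|\ge r_k/4\}.
\]

\begin{lem}\label{lem:ref}
Let $0\le t\le T_n$. If $P$ is the piece supported on $E_i(h,\ell)$ and $y\in E_i(h,\ell)$, then
\begin{equation}\label{eqn:shape}
|\Phi_t(y)'|=(1+o(1))|y'|,\qquad
\begin{cases}
e_i\cdot\Phi_t(y)=(1+o(1))y_i&\text{if }P\ne A_n,\\
|e_i\cdot\Phi_t(y)|\le\e_ne^{Cn^{5/2}}&\text{if }P=A_n.
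\end{cases}
\end{equation}
For $x\in\U$, with sums running over the pieces,
\begin{align}
\textstyle\sum_PL_{P_t}(x)&\le Cn^8&&\text{if }|x'|\ge a_{n^2}/2,\label{eqn:L1}\\
\textstyle\sum_PL_{P_t}(x)&\le C\lambda_{n-1}&&\text{if }|x'|\ge r_{n-1}/4,\label{eqn:L2}\\
L_{A_{n,t}}(x)&\le e^{-n^3/2}&&\text{if }|x'|\ge r_{n+1}/4.\label{eqn:L3}
\end{align}
For $k\in\{n,n+1\}$ and $x\in\Omega_k$,
\begin{gather}
L_{B_{k,t}}(x)\le C\lambda_k,\qquad \textstyle\sum_{P\ne B_k}L_{P_t}(x)\le C\lambda_{n-1},\label{eqn:L4}\\
|e_k\cdot V[\nu_t](x)|\le C\lambda_k|x_k|,\qquad |V[\nu_t](x)'|\le C\lambda_{n-1}|x'|+Ca_kM_k.\label{eqn:speed}
\end{gather}
\end{lem}
\begin{proof}
Let $t^*\le T_n$ be the largest time up to which every $P_t$ is supported in
\begin{equation}\label{eqn:boot}
\{y:|y_i|\le h^*,\ \ell/2\le|y'|\le3\ell\},
\end{equation}
where $h^*=2h$ for $P\ne A_n$ and $h^*=\e_ne^{n^{8/3}}$ for $P=A_n$. We prove all the assertions for $t\le t^*$. Since \eqref{eqn:shape} improves strictly on \eqref{eqn:boot}, continuity then gives $t^*=T_n$.

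\smallskip\noindent$\bullet$ (Bounds on $L$). By Lemma \ref{lem:onesided}(ii), $\Phi_t^{-1}$ is $C$-Lipschitz, so $P_t$ has density at most $C|P|/(h\ell^2)$. Also, $m_j/\e_j\le e^{6j^2}$ and $m_je^{j^{8/3}}/r_j\le e^{-3j^3/4}$. Lemma \ref{lem:slab} therefore gives, for $x\in\U$,
\begin{equation}\label{eqn:Lbasic}
L_{B_{j,t}}(x)\le C\min\Big\{\lambda_j,\frac{M_j}{a_j|x'|}\Big\},\qquad
L_{A_{j,t}}(x)\le C\min\Big\{e^{6j^2},\frac{e^{-3j^3/4}}{|x'|}\Big\}.
\end{equation}
The second entries of the minima give \eqref{eqn:L1}, since $a_{n^2}=n^{-8}$ and $\sum_jM_j/a_j\le C$. They also give \eqref{eqn:L3}.

Now let $k\in\{n-1,n,n+1\}$ and $|x'|\ge r_k/4$. For the pieces $A_j$, use the first entry if $j\le2n^{2/3}$ and the second otherwise:
\[
\sum_jL_{A_{j,t}}(x)\le Cne^{24n^{4/3}}+Ce^{-6n^2+(n+1)^2}\le\lambda_{n-1}.
\]
For the pieces $B_j$, we find by \eqref{eqn:par} that
\[
\sum_{j\le n-1}L_{B_{j,t}}(x)\le C\lambda_{n-1},\qquad
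\sum_{j>k}L_{B_{j,t}}(x)\le\frac{CM_{k+1}}{a_{k+1}r_k}=C(k+1)^4\lambda_{k+1}e^{-2k-1}\le\lambda_{n-1}.
\]
The case $k=n-1$ is \eqref{eqn:L2}, and the case $k=n$ gives \eqref{eqn:L4} on $\Omega_n$. For $k=n+1$ the piece $B_n$ remains. It lies in the same pair of caps as $\Omega_{n+1}$, so $L_{B_{n,t}}\le2M_n$ there by Lemma \ref{lem:slab}. This proves \eqref{eqn:L4}.

\smallskip\noindent$\bullet$ (Bounds on the velocity). The first inequality in \eqref{eqn:speed} follows from \eqref{eqn:sym} and \eqref{eqn:L4}. For the second, treat the pieces $P\ne B_k$ in the same way. For $B_k$, formula \eqref{eqn:G} gives $|G(x,y)'|\le C(|y'|+|x'|)$, and hence $|V[B_{k,t}](x)'|\le CM_k(a_k+|x'|)$.

\smallskip\noindent$\bullet$ (Proof of \eqref{eqn:shape}). Let $x(t)=\Phi_t(y)$. If $P\ne A_n$, then $|x'|\ge r_{n-1}/2$ by \eqref{eqn:boot}. By \eqref{eqn:sym} and \eqref{eqn:L2}, $|\dot x_i|\le C\lambda_{n-1}|x_i|$ and $|\dot x'|\le C\lambda_{n-1}|x'|$. The claim follows since $\lambda_{n-1}T_n=o(1)$. If $P=A_n$, then $x\in\Omega_n$. By \eqref{eqn:speed}, $|x_n|\le\e_ne^{C\lambda_nT_n}$ and
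\[
|x'-y'|\le C(\lambda_{n-1}r_n+a_nM_n)T_n=C(\lambda_{n-1}T_n+n^{-3/2})\,r_n=o(1)\,r_n.\qedhere
\]
\end{proof}

The next lemma gives the amplification by $B_k$. The lower bound holds at arbitrarily small distances from the plane of symmetry.

\begin{lem}\label{lem:expand}
Let $k\in\{n,n+1\}$, $0\le t\le T_n$, and $x\in\U_{k+1}$ with $x_k\ge0$. Then $e_k\cdot V[\nu_t](x)\ge-Cx_k$. If moreover $x_k\le r_k$ and $|x'|\le4r_k$, then
\[
e_k\cdot V[\nu_t](x)\ge c\lambda_kx_k.
\]
\end{lem}
\begin{proof}
Put $x^\circ=x-x_ke_k$, so that $x\cdot y=x^\circ\cdot y+x_ky_k$ and $J_kx\cdot y=x^\circ\cdot y-x_ky_k$. By symmetry, \eqref{eqn:G} and the absolute continuity of $\nu_t$,
\[
e_k\cdot V[\nu_t](x)=\tfrac12e_k\cdot\big(V[\nu_t](x)-V[\nu_t](J_kx)\big)
\ge\kappa\int_{\{|x^\circ\cdot y|<x_k|y_k|\}}|y_k|\dd\nu_t(y)-Cx_k.
\]
This proves the first claim. Since $|y_k|\ge1/2$ on $\supp B_{k,t}$ and $\lambda_k$ is large, the second claim will follow from
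\begin{equation}\label{eqn:lower}
B_k\big(\{y:|x^\circ\cdot\Phi_t(y)|<x_k/2\}\big)\ge c\lambda_kx_k.
\end{equation}

By Lemma \ref{lem:force} and \eqref{eqn:L1}, the restriction of $\Phi_t$ to $\supp B_k$ has Lipschitz constant at most $e^{Cn^8T_n}\le2$. Fix $y'$ with $a_k\le|y'|\le2a_k$. For $|w|\le r_k$, let $y(w)$ be the point of $\U_k$ with this $\R^2$ component and with $y_{k+1}=w$. The function $f(w)=x^\circ\cdot\Phi_t(y(w))$ is $4$-Lipschitz, and by \eqref{eqn:shape},
\[
f(\pm r_k)=\pm(1+o(1))\,x_{k+1}r_k+O(r_ka_k).
\]
So $f$ has a zero, and $|f|<x_k/2$ on a subinterval of $[-r_k,r_k]$ of length at least $x_k/8$. In the coordinates $(w,y')$, the density of $B_k$ is at least $cM_k/(r_ka_k^2)$. Integration over $y'$ gives \eqref{eqn:lower}.
\end{proof}

\subsection{Comparison with the perturbed solution}

We keep $n$ fixed and set $\mu:=m_{n+1}$. The measure $\rho_0^N-\nu_0-\hat A_{n+1}$ is nonnegative, and its mass is at most
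\begin{equation}\label{eqn:rest}
\sum_{k\ge n+2}m_k+\sum_{j>n^2}M_j\le3\e_n\le\mu e^{-n^2}.
\end{equation}
The next lemma shows that, near $A_n$, the main correction to the symmetric velocity is the direct pull of $\hat A_{n+1}$.

\begin{lem}\label{lem:compare}
For $0\le t\le T_n$ we have $|\Psi_t-\Phi_t|\le\mu e^{Cn^{5/2}}$ on $\supp\nu_0$, and
\begin{align}
\big|V[\rho^N_t]-V[\nu_t]-V[\Psi_t\#\hat A_{n+1}]\big|&=o(1)\,\mu&&\text{on }\Omega_n,\label{eqn:err1}\\
\big|V[\rho^N_t]-V[\nu_t]\big|&\le\lambda_{n+1}\mu&&\text{on }\Omega_{n+1}.\label{eqn:err2}
\end{align}
\end{lem}
\begin{proof}
Let $\Delta_A(t)$ and $\Delta_B(t)$ be the maxima of $|\Psi_t-\Phi_t|$ on $\supp A_n$ and on $\supp B_n$. Let $\Delta(t)$ be its maximum over the supports of all pieces other than $A_n$. We apply Lemma \ref{lem:force} to each $P_t$, with $F=\Psi_t\circ\Phi_t^{-1}$, $x=\Phi_t(y)$ and $z=\Psi_t(y)$. The remaining mass, which is at most $2\mu$, contributes at most $C\mu$ to the velocity. By \eqref{eqn:L2}--\eqref{eqn:L4},
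\[
\Delta(t)\le C\int_0^t\big(\lambda_{n-1}\Delta+e^{-n^3/2}\Delta_A+\mu\big),\qquad
\Delta_A(t)\le C\int_0^t\big(\lambda_n(\Delta+\Delta_A)+\mu\big).
\]
Gronwall's lemma for the sum gives $\Delta+\Delta_A\le\mu e^{Cn^{5/2}}$. Inserting this in the first inequality and using $\lambda_{n-1}T_n=o(1)$, we obtain
\begin{equation}\label{eqn:Delta}
e^{-n^3/2}\Delta_A\le\mu e^{-n^2},\qquad \Delta\le C\mu T_n.
\end{equation}

A better bound holds for $\Delta_B$. The supports of $\Psi_t\#B_n$ and $\Psi_t\#\hat A_{n+1}$ both lie within $Ca_n$ of $\{\pm e_n\}$, because $r_n+T_n\le a_n$. Since $|G(z,y)|\le C\min_\pm|z\pm y|$, the velocity that the second measure induces on the first is at most $C\mu a_n$. With \eqref{eqn:L1}, \eqref{eqn:L3}, \eqref{eqn:rest} and \eqref{eqn:Delta}, this gives
\[
\Delta_B\le CT_n\big(n^8\mu T_n+\mu e^{-n^2}+\mu a_n\big)\le C\mu a_nT_n.
\]

Finally, apply Lemma \ref{lem:force} with $z=x$, together with \eqref{eqn:L3} and \eqref{eqn:L4}. The left-hand side of \eqref{eqn:err1} is at most
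\[
C\big(\lambda_n\Delta_B+\lambda_{n-1}\Delta+\mu e^{-n^2}\big)\le C\mu\big(n^{-3/2}+\lambda_{n-1}T_n+e^{-n^2}\big)=o(1)\,\mu.
\]
The left-hand side of \eqref{eqn:err2} is at most $C(\lambda_{n+1}\Delta+\mu)\le C\mu(\lambda_{n+1}T_n+1)\le\lambda_{n+1}\mu$.
\end{proof}

\subsection{Propagation of the asymmetry}

\begin{prop}\label{prop:cascade}
Set $t_{N+1}=0$, and $t_k=T_k$ for $n_0\le k\le N$. For every $k$ with $n_0\le k\le N+1$ and every $y\in\U_{k+1}\cap\supp\hat A_k$,
\begin{equation}\label{eqn:ind}
e_k\cdot\Psi_{t_k}(y)\ge km_k,\qquad |\Psi_{t_k}(y)'|\le3r_k.
\end{equation}
\end{prop}
\begin{proof}
We use downward induction. For $k=N+1$ the claim holds by the choice of $\hat A_{N+1}$. Assume it for $k=n+1$, where $n_0\le n\le N$. We use the three preceding lemmas at level $n$, and we keep the notation $k=n+1$ and $\mu=m_k$. By \eqref{eqn:par}, $t_k<\tau_k<T_n$.

\smallskip\noindent$\bullet$ (Step 1: $\hat A_{n+1}$ moves to one side and stays there). Let $z(t)=\Psi_t(y)$ with $y\in\U_{k+1}\cap\supp\hat A_k$. We claim that
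\begin{equation}\label{eqn:side}
z_k(t)\ge r_k/2,\qquad |z(t)'|\le M_k\qquad\text{for }\tau_k\le t\le T_n.
\end{equation}
Lemma \ref{lem:onesided}(ii), applied to the trajectories $z$ and $J'z$, shows that $|z'|\ge r_k/2$ on $[0,T_n]$. Thus $z\in\Omega_k$. By \eqref{eqn:speed}, \eqref{eqn:err2} and $\lambda_k\mu\le a_kM_k$, we have $|\dot z'|\le C\lambda_{n-1}|z'|+Ca_kM_k$. Hence
\[
|z(t)'|\le(1+o(1))(3r_k+Ca_kM_kt),\qquad t_k\le t\le T_n.
\]
The right-hand side is at most $M_k$. For $t\le\tau_k$ it is at most $4r_k$, because $a_kM_k\tau_k=k^{-1/2}r_k$.

On $[t_k,\tau_k]$, whenever $k\mu\le z_k\le r_k$, Lemma \ref{lem:expand} and \eqref{eqn:err2} give
\[
\dot z_k\ge c\lambda_kz_k-\lambda_k\mu\ge\tfrac c2\lambda_kz_k.
\]
We have $z_k(t_k)\ge k\mu$, $r_k/(k\mu)\le e^{k^3}$ and $t_k+2k^3/(c\lambda_k)\le\tau_k$. So $z_k\ge r_k$ at some time in $[t_k,\tau_k]$. From then on, $\dot z_k\ge-Cz_k-\lambda_k\mu$ as long as $z_k\ge0$. Since $T_n=o(1)$ and $\lambda_k\mu=o(1)r_k$, this proves \eqref{eqn:side}.

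\smallskip\noindent$\bullet$ (Step 2: the pull on $A_n$). Now let $x(t)$ be a trajectory of $\Psi_t$ that starts in $\U_{n+1}\cap\supp A_n$. By \eqref{eqn:shape} and Lemma \ref{lem:compare},
\begin{equation}\label{eqn:xloc}
|x_n|\le e^{-n^3/2},\qquad r_n/2\le|x'|\le3r_n\qquad\text{on }[0,T_n].
\end{equation}
For $z$ as in Step 1 and $\tau_{n+1}\le t\le T_n$,
\[
x\cdot z\ge x_{n+1}z_{n+1}-|x_n|-|x'||z'|\ge\tfrac14r_{n+1}-e^{-n^3/2}-3r_n\lambda_{n+1}r_{n+1}>0.
\]
Moreover $|x-e_{n+1}|+|z-e_n|=o(1)$, so $x\cdot z=o(1)$ and $e_n\cdot G(x,z)=\kappa+o(1)$. As $G(x,-z)=G(x,z)$, we conclude that
\begin{equation}\label{eqn:pull}
e_n\cdot V[\Psi_t\#\hat A_{n+1}](x(t))=(\kappa+o(1))\mu,\qquad \tau_{n+1}\le t\le T_n.
\end{equation}

\smallskip\noindent$\bullet$ (Step 3: amplification). Write $u=x_n$. By \eqref{eqn:speed} and \eqref{eqn:err1}, $|\dot u|\le C\lambda_n|u|+C\mu$. Together with \eqref{eqn:par} and \eqref{eqn:rest}, this gives
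\[
|u(\tau_{n+1})|\le C(\e_n+\mu\tau_{n+1})=o(1)\,\mu/\lambda_n.
\]
On $[\tau_{n+1},T_n]$ we combine \eqref{eqn:err1}, \eqref{eqn:pull}, \eqref{eqn:speed} and Lemma \ref{lem:expand}, which applies by \eqref{eqn:xloc}:
\[
\dot u\ge\tfrac12\kappa\mu-C\lambda_n|u|\quad\text{if }u\le0,\qquad
\dot u\ge\tfrac12\kappa\mu+c\lambda_nu\quad\text{if }u\ge0.
\]
In view of the bound on $u(\tau_{n+1})$, it follows that $\dot u\ge\kappa\mu/4$ on the whole interval. Hence $u\ge\kappa\mu/(8\lambda_n)$ at time $\tau_{n+1}+1/\lambda_n\le2/\lambda_n$, and after that time $\dot u\ge c\lambda_nu$. Therefore
\[
u(T_n)\ge\frac{\kappa\mu}{8\lambda_n}\,e^{c(n^{5/2}-2)}\ge ne^{3n^2}\mu\ge nm_n.
\]
With \eqref{eqn:xloc}, this is \eqref{eqn:ind} for the index $n$.
\end{proof}

We can now let the perturbation vanish.

\begin{thm}[Non-uniqueness in $\bigcap_{p<\infty}L^p$]\label{thm:nonunique}
Let $K$ satisfy \ref{hyp} with $g'(\pi^2)>0$, and let $r>\pi/2$. There exist a probability density $\rho_0\in\bigcap_{p<\infty}L^p(SO(3))$, supported in a geodesic disk of radius $r$, and two global weak solutions $\rho,\sigma$ starting from $\rho_0$, such that $\rho_t\ne\sigma_t$ along a sequence of times decreasing to $0$. Both solutions belong to $L^\infty(0,T;L^p)$ for all finite $T$ and $p$, and their velocity fields are H\"older continuous in space with every exponent less than $1$.
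\end{thm}
\begin{proof}
By Lemma \ref{lem:compact}, a subsequence of $(\rho^N)$ converges at every time to a global weak solution $\rho^\infty$ with datum \eqref{eqn:datum}. The datum is $J_0$-invariant, so $J_0\#\rho^\infty$ is a solution with the same datum.

Fix $n\ge n_0$, and consider the closed set and the open set
\[
Z=\{x:|x'|\le3r_n,\ x_0x_1\ge m_n\},\qquad O=\{x:|x'|<4r_n,\ x_0x_1<0\}.
\]
Note that $J_0Z\subset O$ and $Z\cap O=\emptyset$. Let $N\ge n$. By Proposition \ref{prop:cascade} and evenness, $\Psi_{T_n}$ maps $\supp A_n$ into $Z$. By \eqref{eqn:shape} and Lemma \ref{lem:compare}, it maps the other pieces of $\nu_0$ into $\{|x'|\ge r_{n-1}/2\}$, which is disjoint from $O$. The remaining mass is at most $2m_{n+1}$. Thus $\rho^N_{T_n}(Z)\ge m_n$ and $\rho^N_{T_n}(O)\le2m_{n+1}$. Both inequalities pass to the narrow limit, and so
\[
\rho^\infty_{T_n}(Z)\ge m_n>2m_{n+1}\ge\rho^\infty_{T_n}(O)\ge(J_0\#\rho^\infty_{T_n})(Z).
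\]
The two solutions therefore differ at every time $T_n$. Normalizing the mass and rescaling time gives $\rho$ and $\sigma$.

The $L^p$ bounds follow from Lemma \ref{lem:onesided}(iii). H\"older continuity follows from Lemma \ref{lem:force} and the inequality $S_{\rho_t}(x,\delta)\le\|\rho_t\|_{L^p}(2\delta)^{1-1/p}$. Finally, $\supp\rho_0$ lies within $Ca_{n_0}$ of the two rotations represented by $e_0$ and $e_1$. Both are at distance $\pi/2$ from the rotation represented by $(e_0+e_1)/\sqrt2$, so the condition on the support holds for large $n_0$.
\end{proof}

\begin{rem}
The two solutions are absolutely continuous, so the theorem does not depend on how the force is defined on the cut locus. It shows that the radius $\pi/2$ in the local well-posedness theorem of \cite{FHP} cannot be increased, even for $K=d^2/2$ and data in every finite $L^p$. Together with Theorem \ref{thm:att}, it identifies $p=\infty$ as the exact threshold among Lebesgue spaces. We do not know whether \eqref{eqn:osgood} can be weakened within $\bigcap_{p<\infty}L^p$.
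\end{rem}

\appendix
\section{Appendix}

\subsection{Compactness of solutions}

\begin{lem}\label{lem:compact}
Let $\rho^k$ be curves on $[0,\infty)$ that satisfy Definition \ref{defn:sol} with functions $\theta^k$, except that \eqref{eqn:theta2} is required only for $|x\cdot y|>1/k$. Then a subsequence converges narrowly, locally uniformly in time, to a weak solution.
\end{lem}
\begin{proof}
The velocities are bounded by $C$, so the curves are uniformly Lipschitz in the bounded-Lipschitz distance. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a curve $\rho$ of even measures. Then $\rho_t^k\otimes\rho_t^k\dd t$ converges weakly-$*$ to $\rho_t\otimes\rho_t\dd t$.

Along a further subsequence, $\theta^k\rho_t^k\otimes\rho_t^k\dd t$ also converges weakly-$*$. Since $|\theta^k|\le1$, the limit has the form $\theta\,\rho_t\otimes\rho_t\dd t$ with $|\theta|\le1$. The symmetries in \eqref{eqn:theta1} pass to the limit almost everywhere. So does \eqref{eqn:theta2}, as one sees by testing with continuous functions compactly supported in $\{x\cdot y\ne0\}$. After changing $\theta$ on a null set, these properties hold everywhere.

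For a test function $\zeta$, the equation for $\rho^k$ reads
\[
\iint\partial_t\zeta\dd\rho^k_t\dd t+\iiint\big(\kappa\theta^k+\varphi(x\cdot y)\big)\,\nabla\zeta(t,x)\cdot\big(y-(x\cdot y)x\big)\dd\rho_t^k(x)\dd\rho_t^k(y)\dd t=0.
\]
Apart from the factor $\theta^k$, the integrands are continuous, so we may pass to the limit.
\end{proof}

\subsection{Mass near the cut locus}

We use the notation of Section \ref{sect:non}.

\begin{lem}\label{lem:slab}
Let $P\le\Lambda\vol$ be supported in $\{y\in S^3:|y_i|\le h,\ |y'|\le\ell\}$, where $h,\ell\le1/20$. Then
\[
L_P(x)\le C\Lambda\min\{\ell^2,\ h\ell/|x'|\}\qquad\text{for all }x\in\U.
\]
If $x\in\pm\U_{i+1}$, then also $L_P(x)\le2|P|$.
\end{lem}
\begin{proof}
If $x\in\pm\U_{i+1}$, then $|x\cdot y|>1/2$ on $\supp P$. Hence $L_P(x)\le2|P|\le C\Lambda h\ell^2$, which gives both claims.

Let $x\in\pm\U_i$, so that $|x_i|\ge1/2$. Write the points of $\supp P$ as
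\[
y=\pm\frac{we_i+e_{i+1}+(0,0,\eta)}{\sqrt{1+w^2+|\eta|^2}},\qquad |w|\le2h,\quad|\eta|\le2\ell.
\]
In these coordinates the volume element is at most $C\dd w\dd\eta$, and $|x\cdot y|\le\delta$ implies
\[
|x_iw+x_{i+1}+x'\cdot\eta|\le2\delta.
\]
Integrating first in $w$ gives $S_P(x,\delta)\le C\Lambda\ell^2\delta$. If $x'\ne0$, integrating first in the component of $\eta$ along $x'$ gives $S_P(x,\delta)\le C\Lambda h\ell\delta/|x'|$.
\end{proof}

\end{document}
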